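\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Thom}{\mathrm{Thom}}
\newcommand{\pK}{\prescript{\phi}{}{\mathrm{K}}}
\newcommand{\pT}{\prescript{\phi}{}{\mathrm{T}}}
\DeclareMathOperator{\ind}{ind}
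\DeclareMathOperator{\Hom}{Hom}

\title[Crystallographic T-duality via Fourier inversion]{Twisted crystallographic T-duality via Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gomi, Kubota and Thiang that the twisted crystallographic T-duality map is an isomorphism in Freed--Moore K-theory. A Fourier series computation shows that the class of a point is a Fourier--Mukai transform, and the usual proof of the Fourier inversion formula does the rest. The argument covers all twists and all degrees. It uses no KK-theory, no Baum--Connes isomorphism and no index theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Topological T-duality compares the twisted K-theory of a family of tori with that of the dual family \cite{BEM}. The comparison is made by a Fourier--Mukai transform: a class is pulled back to the product of the two tori, multiplied by the Poincar\'e bundle $\cP$, and pushed forward. For a single circle the invertibility of this map is a form of Bott periodicity, and a torus without symmetry can be treated one circle at a time.

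A crystal provides a torus with symmetry, which need not split into circles. Let $G$ be a crystallographic group acting on a $d$-dimensional Euclidean space $V$, with lattice $\Pi$ and point group $P=G/\Pi$. Gomi and Thiang \cite{GT} deduced from the Baum--Connes isomorphism that the position torus $V/\Pi$ and the momentum torus $\hat\Pi$ have isomorphic twisted $P$-equivariant K-groups. Gomi, Kubota and Thiang \cite{GKT} allowed antiunitary, grading-reversing and projective symmetries, recorded by a twist $(\phi,\ft)$, and proved that the Fourier--Mukai transform
\begin{equation}\label{eq:intro}
\pT_G^{\ft}\colon \pK_P^{*+d,\ft-\fv}(V/\Pi)\longrightarrow \pK_P^{*,\ft+\sigma}(\hat\Pi)
\end{equation}
is an isomorphism. The right hand side is the home of topological phases with symmetry $(G,\phi,\ft)$ in the work of Freed and Moore \cite{FM}.

The proof in \cite{GKT} develops a $\phi$-twisted version of Chabert--Echterhoff KK-theory \cite{CE} and translates both groups into it. It then identifies the push-forward with the class of a Dirac operator, and identifies \eqref{eq:intro} with the partial descent of the Dirac element of $V$, which is invertible by \cite{HK}.

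The aim of this paper is to prove the same theorem without leaving topological K-theory. The model is Mukai's inversion argument for abelian varieties \cite{Mu}. Think of the push-forward as an integral, of $\cP(x,k)$ as $e^{ikx}$, and of the class $\delta$ of the origin as the delta function. Inversion is then a formal consequence of the identity $\int\cP(x,k)\,dx=\delta(k)$ and its dual. The obstacle is that Fourier series compute the \emph{analytic} index of $\cP$, whereas \eqref{eq:intro} is defined by the \emph{topological} push-forward. Equating the two would require a Real, equivariant, twisted index theorem for families. We observe that the weaker identity
\begin{equation}\label{eq:weak}
\int a(x)\,\cP(x,k)\,dx=\delta(k)\qquad\text{for some class $a$ independent of $k$}
\end{equation}
is enough, and that it needs no index theorem. Indeed the analytic index is natural and linear, so it is integration against its own value $a$ on the class of the diagonal. We never compute $a$. The identity \eqref{eq:weak} gives surjectivity of \eqref{eq:intro}, and the same identity for the dual torus gives injectivity.

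Several related dualities have direct proofs. Niblo, Plymen and Wright \cite{NPW} construct a duality in complex equivariant KK-theory between dual tori, for a finite group acting with a fixed point. Their inverse to $\cP$ is a harmonic oscillator. Emerson and Hudson \cite{EH} prove non-equivariant inversion with topological correspondences, starting from the identity $\int\cP=\delta$ on the circle. Baraglia \cite{Ba} treats Real torus bundles by reducing to indecomposable tori with involution, and Dove and Schick \cite{DS} treat equivariant principal circle bundles. None of these covers \eqref{eq:intro} in general. Besides Mukai's argument, we borrow two devices from Atiyah's proof of Bott periodicity \cite{At}: the use of an index map through its formal properties alone, and the rotation trick. The index of the family of flat line bundles on a torus goes back to Lusztig \cite{Lu}, and representing an operation by its value on the diagonal is a standard argument in Poincar\'e duality.

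Sections \ref{sec:2} and \ref{sec:3} fix the geometric data and the rules for integration. The theorem is stated in Section \ref{sec:4} and proved in Section \ref{sec:5}.

\section{Twisted crystallographic groups and dual tori}\label{sec:2}
In this section we describe the two tori and their Poincar\'e bundles.

\subsection{Definition}
Let $G$ be a discrete group acting on $V$ by affine isometries. Let $\Pi$ be a normal subgroup of finite index which acts faithfully, as a full lattice of translations. Put $P=G/\Pi$, and fix
\[
\phi\in\Hom(P,\bZ_2),\qquad \ft=(c,\tau)\in H^1(P;\bZ_2)\oplus H^2(P;\prescript{\phi}{}{\bT}).
\]
Every twisted crystallographic group in the sense of \cite[Section 2]{GKT} gives such data. We do not assume that the extension splits or that $P$ acts faithfully.

We write $X$ for $V/\Pi$ with its affine $P$-action, and $X_0$ for the same torus with the linear action. Subtraction $X\times X\to X_0$ is equivariant. When $V$ is regarded as a $P$-space, it carries the linear action.

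Actions on complex vector spaces and bundles are \emph{$\phi$-linear}: $g$ acts antilinearly exactly when $\phi(g)=1$. We write $\prescript{\phi(g)}{}{z}$ for $\bar z$ in that case and for $z$ otherwise. The complexification $U_\bC=U\oplus iU$ of a real representation $U$ carries such an action. Then $iU$ is again a real representation, and $(iU)_\bC=U_\bC$. The same notation applies to real vector bundles.

Extend the inner product of $V$ bilinearly to $V_\bC$, and let $k\in iV$ stand for the character $t\mapsto e^{-\langle k,t\rangle}$ of $\Pi$. This identifies $\hat\Pi$, with its $\phi$-twisted dual action, with
\[
\hat X:=iV/\Pi^\perp,\qquad \Pi^\perp:=\{\lambda\in iV\mid \langle\lambda,\Pi\rangle\subset2\pi i\bZ\}.
\]
The twist $\sigma$ on $\hat X$ is obtained by evaluating characters on a cocycle of the extension $G$. For an equivariant map $\kappa\colon Y\to\hat X$ we write $\sigma(\kappa)$ for its pull-back. A $\sigma(\kappa)$-twisted bundle on $Y$ is the same as a $G$-bundle such that $\Pi$ acts on the fibre over $y$ by the character $\kappa(y)$. In particular $\sigma(\kappa+\kappa')=\sigma(\kappa)+\sigma(\kappa')$ as cocycles, and $\sigma(0)=0$.

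\subsection{Poincar\'e bundles}
The Poincar\'e bundle on $X\times\hat X$ is
\[
\cP:=(V\times iV\times\bC)/\sim,\qquad (x,k,z)\sim(x+t,\,k+\lambda,\,e^{\langle k,t\rangle}z),
\]
where $t\in\Pi$ and $\lambda\in\Pi^\perp$. The action $g[x,k,z]=[gx,gk,\prescript{\phi(g)}{}{z}]$ makes it a $\sigma(k)$-twisted line bundle. For $k\in iV$, let $\ell(k)$ be the line of sections of $\cP|_{X\times\{k\}}$ spanned by the plane wave $x\mapsto e^{\langle k,x\rangle}$. These lines form a $\sigma(k)$-twisted line bundle $\ell$ on $iV$, and $\ell(0)=\bC$ is the line of constants.

The triple $(\Pi^\perp\rtimes P,\Pi^\perp,iV)$, with inner product $-\langle\cdot,\cdot\rangle$, satisfies the same hypotheses as $(G,\Pi,V)$. We call it the \emph{dual datum}. Its position torus is $\hat X$ and its momentum torus is $X_0$. Since its extension splits, its twist is trivial. The group $P$ permutes its plane waves, so its bundle $\ell$ is trivial too. Its Poincar\'e bundle $\cQ$ on $\hat X\times X_0$ is given by the relation
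\[
(k,u,z)\sim(k+\lambda,\,u+t,\,e^{-\langle u,\lambda\rangle}z).
\]

We indicate pull-backs by writing variables.

\begin{lem}\label{lem:exp}
There are $G$-equivariant isomorphisms
\[
\cP(x,k)\otimes\bar\cP(x',k)\cong\cQ(k,x-x'),\qquad
\bar\cP(x,k)\otimes\cP(x,k')\cong\cP(x,k'-k).
\]
\end{lem}
\begin{proof}
They are given by
\begin{align*}
[x,k,z]\otimes\overline{[x',k,z']}&\mapsto[k,\,x-x',\,e^{-\langle k,x-x'\rangle}z\bar z'],\\
\overline{[x,k,z]}\otimes[x,k',z']&\mapsto[x,\,k'-k,\,\bar zz'].
\end{align*}
Both maps respect the defining relations. The second is visibly equivariant, and the first is equivariant because $\langle pk,pu\rangle=\prescript{\phi(p)}{}{\langle k,u\rangle}$ for $p\in P$.
\end{proof}

\section{Integration in Freed--Moore K-theory}\label{sec:3}
In this section we list the general facts about K-theory that we use, and derive from them the rules for computing with the push-forward.

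\subsection{Notations and conventions}
A \emph{space} is a locally compact $P$-space whose one-point compactification is a finite $P$-CW complex. All maps are equivariant. We absorb the degree into the twist: for $\fs=(n,\ft')$ we write $\K^{\fs}(Y)$ for the compactly supported group $\pK_P^{n,\ft'}(Y)$, and we write $\K(Y)$ if $\fs=0$. The pull-back of a twist along a projection keeps its name. A twist is \emph{even} if its degree and its grading part vanish. The twists $\sigma(\kappa)$ are even.

The following facts belong to the foundations of the theory; see \cite[Sections 3 and 4]{Go} and \cite{FHT,FM}.
\begin{enumerate}
\item[(K1)] The groups are homotopy invariant, pull back along proper maps, extend by zero along open embeddings, and satisfy the exact sequence of a pair. An equivariant family of odd self-adjoint Fredholm operators which is invertible outside a compact set defines a class. This class is the extension by zero of its restriction to any invariant open neighbourhood of that set, and it vanishes if the set is empty.
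\item[(K2)] The graded tensor product defines an associative product, compatible with pull-back and extension by zero. Classes with even twist commute with all classes.
\item[(K3)] For a real $P$-vector bundle $E$, multiplication by the Thom class is an isomorphism $\Thom_E$, which shifts the twist. For $E_\bC$ the spinor module $\Lambda^*E_\bC$ trivializes the shift, and the Thom class is the Koszul class $\beta\in\K(E_\bC)$ described below.
\item[(K4)] If $Y$ is compact, then $\K^{\sigma(\kappa)}(Y)$ is the Grothendieck group of $\sigma(\kappa)$-twisted vector bundles of finite rank.
\end{enumerate}
For $e\in E_\bC$ let $\fc(e):=e\wedge{}+(e\wedge{})^*$ act on $\Lambda^*E_\bC$, so that $\fc(e)^2=|e|^2$. An equivariant section $e$ with compact zero set thus defines a class $\beta(e)$, independent of the metric. The Koszul class is the case of the tautological section. We have $\beta(e)\beta(e')=\beta(e\oplus e')$ and $\beta(-e)=\beta(e)$.

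In every product below, at most one factor has a twist that is not even. Hence factors can be reordered without signs.

\subsection{The integral}
Let $(M,M_0,U)$ be either $(X,X_0,V)$ or $(\hat X,\hat X,iV)$, so that $TM=M\times U$. Fix an equivariant embedding $j\colon M\to W$ into an orthogonal representation. Let $N$ be its normal bundle, and let $\iota\colon N\to W$ be a tubular neighbourhood with $\iota(m,n)=j(m)+n$ for small $n$. The splitting $U\oplus N_m\cong W$ identifies $N_\bC\times iU$ with $N\times iW$, which is open in $W_\bC$.

\begin{defn}
For a twist $\fs$ on a space $Y$, the \emph{integral} is the composition
\[
\K^{\fs}(M\times iU\times Y)\xrightarrow{\ \beta\ }\K^{\fs}(N\times iW\times Y)\xrightarrow{\ \iota_*\ }\K^{\fs}(W_\bC\times Y)\xrightarrow{\ \beta^{-1}\ }\K^{\fs}(Y).
\]
We write it as $f\mapsto\int f(m,\xi,y)\,dm\,d\xi$, where $m\in M$ and $\xi\in iU$.
\end{defn}

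This is the topological index of Atiyah and Singer \cite{AS}, with parameters in $Y$. Each of its three factors commutes with proper pull-backs in $Y$, with extension by zero in $Y$, and with external products. So the integral does too. In particular, a factor that does not involve $(m,\xi)$ can be moved across the integral sign.

\begin{lem}\label{lem:fubini}
Let $A$, $A'$ be spaces with twists $\fs$, $\fs'$. Suppose that homomorphisms
\[
I\colon\K^{\fs}(A\times Z)\to\K^{\fs'}(A'\times Z)
\]
are given for all spaces $Z$, and that they commute with proper pull-backs in $Z$, extension by zero in $Z$, and external products with untwisted classes. Then $I\int f=\int If$ for $f\in\K^{\fs}(A\times M\times iU)$. In particular, the order of two integrals can be exchanged.
\end{lem}
\begin{proof}
The first factor of the integral is the external product with $\beta\in\K(N_\bC)$, followed by the pull-back along the proper map $N_\bC\times iU\to(M\times iU)\times N_\bC$. The second is an extension by zero. The third is the inverse of an external product. Thus $I$ commutes with all three.
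\end{proof}

\subsection{The delta class}
Let $B\subset U$ be a small open ball centred at $0$, regarded also as a subset of $M_0$. Define
\[
\delta\in\K(M_0\times iU)\qquad\text{and, for $M=\hat X$,}\qquad\delta^\sigma\in\K^\sigma(\hat X\times V)
\]
by extending $\beta(u+\xi)$ and $\ell(u)\beta(u+\xi)$, respectively, by zero from $B\times iU$. By (K1) they do not depend on the radius of $B$.

\begin{lem}\label{lem:delta}
Let $\fs$ be a twist on $Y$. For $h\in\K^{\fs}(M\times Y)$, $f\in\K^{\fs}(M\times iU\times Y)$ and $g\in\K^{\fs+\sigma}(\hat X\times V\times Y)$ we have
\begin{align}
\int h(m,y)\,\delta(m-m',\xi)\,dm\,d\xi&=h(m',y),\label{eq:d1}\\
\int f(m,\xi,y)\,\delta(m-m',\xi')\,dm\,d\xi&=f(m',-\xi',y),\label{eq:d2}\\
\int g(k,v,y)\,\delta^\sigma(k'-k,v')\,dk\,dv&=g(k',v',y).\label{eq:d3}
\end{align}
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq:one}
\int\delta(m-m',\xi)\,dm\,d\xi=1\in\K(M).
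\end{equation}
We may work on the open set where $u:=m-m'$ lies in $B$ and $n\in N_m$ is small. Put $w=j(m)+n$, and let $\eta$ be the coordinate on $iW$. Under the splitting $U\oplus N_m\cong W$, the product of $\beta(u+\xi)$ with the Thom class of $N_\bC$ is $\beta(dj_m(u)+n+\eta)$. The vector $dj_m(u)+n$ has length at least a positive constant times $|u|+|n|$, and it differs from $w-j(m')$ by $O(|u|^2)$. If $B$ is small, the linear homotopy between these two vectors therefore vanishes only at $u=n=0$. Hence the extension by zero to $W_\bC\times M$ is $\beta(w-j(m')+\eta)$. Scaling $j(m')$ to $0$ deforms this to $\beta(w+\eta)$, which proves \eqref{eq:one}.

The integrand in \eqref{eq:d1} is the extension by zero of $h(m'+u,y)\beta(u+\xi)$. The homotopy $h(m'+su,y)$, $s\in[0,1]$, replaces the first factor by $h(m',y)$. Now \eqref{eq:one} gives \eqref{eq:d1}.

The rotation $(\xi,\xi')\mapsto(-\xi',\xi)$ is homotopic to the identity through equivariant rotations. So the integrand in \eqref{eq:d2} equals $f(m,-\xi',y)\delta(m-m',\xi)$, and \eqref{eq:d1} applies.

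For \eqref{eq:d3}, put $u=k-k'$ and use the homotopy
\[
g(k'+su,v,y)\,\ell(-su)\,\beta(-u+v'),\qquad s\in[0,1],
\]
whose twist is $\fs+\sigma(k')$ for every $s$. It shows that the integrand equals $g(k',v,y)\delta(k-k',-v')$. The rotation $(v,v')\mapsto(v',-v)$ turns this into $g(k',v',y)\delta(k-k',v)$, and \eqref{eq:one} applies again.
\end{proof}

\section{Crystallographic T-duality}\label{sec:4}
In this section we state the theorem and rewrite the T-duality map as an integral.

Let $\hat\pi$ and $\pi$ be the projections of $X\times\hat X$ to $X$ and $\hat X$. With $W$, $N$ and $\iota$ chosen for $M=X$ as above, the push-forward is
\[
\pi_!:=\Thom_W^{-1}\circ\iota_*\circ\Thom_N .
\]
The degree $d$ and the twist $\fv$ in \eqref{eq:intro} record the difference between the shifts of these two Thom isomorphisms, computed from $V\oplus N_x\cong W$. We need nothing else about $\fv$. The \emph{twisted crystallographic T-duality map} is
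\[
\pT_G^{\ft}:=\pi_!\circ([\cP]\otimes{-})\circ\hat\pi^*\colon\pK_P^{*+d,\ft-\fv}(X)\to\pK_P^{*,\ft+\sigma}(\hat X).
\]

\begin{thm}[{\cite[Section 4]{GKT}}]\label{thm:main}
For all $(G,\Pi,\phi,\ft)$ as in Section \ref{sec:2}, the map $\pT_G^{\ft}$ is an isomorphism in every degree.
\end{thm}

For a space $Y$ with a twist $\fs$, define
\begin{gather*}
\cF_Y\colon\K^{\fs}(X\times iV\times Y)\to\K^{\fs+\sigma}(\hat X\times Y),\\
(\cF_Yf)(k,y):=\int f(x,\xi,y)\,\cP(x,k)\,dx\,d\xi.
\end{gather*}

\begin{lem}\label{lem:reduce}
If $\cF_Y$ is bijective for all $Y$ and $\fs$, then Theorem \ref{thm:main} holds.
\end{lem}
\begin{proof}
Let $\mu_Y\colon\K^{\fs}(N\times Y)\to\K^{\fs+\sigma}(W\times\hat X\times Y)$ be the map which pulls a class back to $N\times\hat X\times Y$, multiplies it by $\cP$, and extends it by zero. Thom isomorphisms commute with the first two steps. Therefore
\[
\pT_G^{\ft}=\Thom_W^{-1}\circ\mu_{\pt}\circ\Thom_N,\qquad
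\cF_Y=\Thom_{W_\bC}^{-1}\circ\mu_{iW\times Y}\circ\Thom_{N_\bC},
\]
where in the first formula $\fs$ is the twist on the point obtained from $(*,\ft)$ by the shift of $\Thom_W$. Taking $Y=W$ in the second formula, we see that $\mu_{W_\bC}$ is bijective. Multiplication by $\beta\in\K(W_\bC)$ identifies $\mu_{\pt}$ with $\mu_{W_\bC}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}
In this section we compute the analytic index of $\cP$, deduce the precise form of \eqref{eq:weak}, and invert $\cF_Y$.

\subsection{The index of the Poincar\'e bundle}
Let $Y$ be a compact space with a map $\kappa\colon Y\to\hat X$, and let $E$ be a $\sigma(\kappa)$-twisted hermitian vector bundle on $X\times Y$. As usual for families, we give $E$ an invariant smooth structure and an invariant unitary connection $\nabla$ along $X$, depending continuously on $y$. The twist causes no difficulty, since $\Pi$ acts by scalars that are constant along $X$ and averages are taken over the finite group $P$. For an orthonormal basis $(e_l)$ of $V$, the de Rham operator
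\[
D_y:=d_\nabla+d_\nabla^*=\sum_l\bigl(e_l\wedge{}-(e_l\wedge{})^*\bigr)\nabla_{e_l}
\]
acts on $L^2(X,\Lambda^*V_\bC\otimes E_y)$. It anticommutes with $\fc(v)$ for $v\in V$, so
\[
(D_y+\fc(v))^2=D_y^2+|v|^2 .
\]
Thus $D_y+\fc(v)$ is an equivariant family of odd self-adjoint elliptic operators, invertible for $v\neq0$. Its bounded transform defines a class $\ind E\in\K^{\sigma(\kappa)}(V\times Y)$, which is independent of the choices by homotopy invariance. The construction is additive and commutes with pull-back in $Y$. It also commutes with tensoring by twisted bundles $F$ on $Y$, because the operator for $E\otimes F$ is $(D_y+\fc(v))\otimes1$. By (K4) it defines a homomorphism on $\K^{\sigma(\kappa)}(X\times Y)$.

For any space $Z$, the K-group of a product $A\times Z$ is the kernel of the split restriction from $A\times Z^+$ to $A\times\{\infty\}$. Applying the construction to $Y\times Z^+$, we obtain
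\[
\ind\colon\K^{\sigma(\kappa)}(X\times Y\times Z)\to\K^{\sigma(\kappa)}(V\times Y\times Z).
\]
By naturality it does not matter whether a compact factor is counted in $Y$ or in $Z$. Proper maps and open embeddings act through pointed maps of compactifications, and external products are restrictions of those for the compactifications. Hence $\ind$ satisfies the hypotheses of Lemma \ref{lem:fubini}.

\begin{lem}\label{lem:series}
We have $\ind\cP=\delta^\sigma$ in $\K^\sigma(\hat X\times V)$.
\end{lem}
\begin{proof}
Use the flat connection along $X$. By Fourier series, the Hilbert space over $\chi\in\hat X$ is the orthogonal sum of the spaces $\Lambda^*V_\bC\otimes\ell(k)$, where $k\in iV$ runs over the lifts of $\chi$. On the $k$-th summand $d_\nabla=k\wedge{}$, so the operator $D_\chi+\fc(v)$ is $\fc(k+v)$, with square $|k|^2+|v|^2$.

The family is therefore invertible except at $(\chi,v)=(0,0)$, and its class is extended by zero from $B\times V$. Over $B\times V$, the summand with $k\in B$ is invariant and represents $\ell(k)\beta(k+v)$. Its orthogonal complement is an invertible family.
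\end{proof}

\subsection{The delta class is a Fourier transform}
\begin{prp}\label{prp:key}
There are classes $a\in\K(X\times iV\times V)$ and $b\in\K(\hat X\times V\times iV)$ such that
\begin{align}
\int a(x,\xi,v)\,\cP(x,k)\,dx\,d\xi&=\delta^\sigma(k,v)\quad\text{in }\K^\sigma(\hat X\times V),\label{eq:a}\\
\int b(k,v,\xi)\,\cQ(k,u)\,dk\,dv&=\delta(u,\xi)\quad\text{in }\K(X_0\times iV).\label{eq:b}
\end{align}
\end{prp}
\begin{proof}
Write $\ind_{x'}$ for the index taken along the variable $x'\in X$, and define
\[
a(x,\xi,v):=\ind_{x'}\delta(x-x',\xi).
\]
By \eqref{eq:d1} we have
\[
\cP(x',k)=\int\cP(x,k)\,\delta(x-x',\xi)\,dx\,d\xi .
\]
Apply $\ind_{x'}$ to both sides. The left side becomes $\delta^\sigma(k,v)$ by Lemma \ref{lem:series}. On the right side, $\ind_{x'}$ commutes with the integral by Lemma \ref{lem:fubini}. It also commutes with the factor $\cP(x,k)$, which does not involve $x'$. This proves \eqref{eq:a}. Equation \eqref{eq:b} is \eqref{eq:a} for the dual datum, whose twist and plane wave bundle are trivial.
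\end{proof}

\subsection{Fourier inversion}
Define the conjugate transform
\begin{gather*}
\bar\cF_Y\colon\K^{\fs+\sigma}(\hat X\times V\times Y)\to\K^{\fs}(X\times Y),\\
(\bar\cF_Yg)(x,y):=\int g(k,v,y)\,\bar\cP(x,k)\,dk\,dv.
\end{gather*}
The integral is defined because $\bar\cP$ cancels the twist $\sigma(k)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduce} it suffices to show that $\cF_Y$ is bijective.

Let $f\in\K^{\fs}(X\times iV\times Y)$. We exchange the integrals by Lemma \ref{lem:fubini}, and then use Lemma \ref{lem:exp}, \eqref{eq:b} and \eqref{eq:d2}:
\begin{align*}
&\bar\cF_{iV\times Y}(b\cdot\cF_Yf)(x',\xi',y)\\
&\qquad=\int f(x,\xi,y)\Bigl(\int b(k,v,\xi')\,\cP(x,k)\,\bar\cP(x',k)\,dk\,dv\Bigr)dx\,d\xi\\
&\qquad=\int f(x,\xi,y)\,\delta(x-x',\xi')\,dx\,d\xi\\
&\qquad=f(x',-\xi',y).
\end{align*}
Hence $\cF_Y$ is injective.

Let $g\in\K^{\fs+\sigma}(\hat X\times V\times Y)$. In the same way, using \eqref{eq:a} and \eqref{eq:d3},
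\begin{align*}
&\cF_{V\times Y}(a\cdot\bar\cF_Yg)(k',v',y)\\
&\qquad=\int g(k,v,y)\Bigl(\int a(x,\xi,v')\,\bar\cP(x,k)\,\cP(x,k')\,dx\,d\xi\Bigr)dk\,dv\\
&\qquad=\int g(k,v,y)\,\delta^\sigma(k'-k,v')\,dk\,dv\\
&\qquad=g(k',v',y).
\end{align*}
The total twists of the two double integrands are $\fs$ and $\fs+\sigma(k')$. Neither involves a variable of integration, so Lemma \ref{lem:fubini} does apply in both cases.

Thus $\cF_{V\times Y}$ is surjective for every $Y$. Replacing $Y$ by $iV\times Y$ shows that $\cF_{V_\bC\times Y}$ is surjective. Multiplication by $\beta\in\K(V_\bC)$ identifies this map with $\cF_Y$, so $\cF_Y$ is surjective.
\end{proof}

\begin{rmk}
The first computation also gives the inverse: $\cF_Y^{-1}g$ is the pull-back of $\bar\cF_{iV\times Y}(b\cdot g)$ by $\xi\mapsto-\xi$. The classes $a$ and $b$ are untwisted and do not depend on $\ft$. This is why one argument covers all symmetry types, and allows an arbitrary twisted parameter space $Y$.
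\end{rmk}

\end{document}
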